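\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
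\newcommand{\rk}{{\rm rk}}
\newcommand{\ch}{{\rm ch}}

\title[Canonical class inequality and the Miyaoka--Yau defect]
{Canonical Class Inequality and the Miyaoka--Yau Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in the canonical class inequality for families of canonically polarized manifolds of dimension at least two, the volume of the fibre can be replaced by a dimensional constant times its Miyaoka--Yau defect. For families of minimal surfaces the result reads
$v(\omega_{X/Y})\leq 24(3c_2(F)-c_1^2(F))(2b-2+s)$.
It follows that a $3$-fold smoothly fibred in minimal surfaces of general type over a curve of positive genus satisfies $c_1^3\leq 16c_3$, where $16$ is the ratio for ball quotients. The main tool is an Arakelov inequality governed by the support of the Kodaira--Spencer class.
\end{abstract}

\maketitle

\section{Introduction}

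We work over $\C$. Throughout, $f:X\to Y$ is a semistable family of $n$-folds over a curve of genus $b$. Thus $X$ and $Y$ are smooth and projective, and the fibres are connected reduced divisors with simple normal crossings. We write $F$ for a general fibre, $S\subset Y$ for the set of singular values, and $s=\#S$. We always assume
$$
\deg\Omega^1_Y(\log S)=2b-2+s\geq 0.
$$
This number is positive if $F$ is of general type and $f$ is not birationally isotrivial \cite{VZ01}. The volume of a line bundle $\sL$ on a projective variety of dimension $d$ is
$v(\sL)=\limsup\, d!\,h^0(\sL^\nu)/\nu^{d}$.
It extends to a continuous function of real divisor classes. The Chern classes $c_i$ of a manifold are those of its cotangent bundle.

Lu, Tan and Zuo \cite{LTZ} extended Vojta's canonical class inequality \cite{Vo88} from curves to fibres of any dimension:
\begin{equation}\label{LTZ}
v(\omega_{X/Y})\leq \frac{n(n+1)}{2}\cdot v(\omega_F)\cdot\deg\Omega^1_Y(\log S).
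\end{equation}
The left hand side measures how much the fibres vary, while the right hand side sees only their size. For $n\geq 2$ a large fibre may be unable to vary at all. If $K_F$ is nef and big, the \emph{Miyaoka--Yau defect}
$$
\delta(F)=\big(2(n+1)c_2(F)-nc_1^2(F)\big)\cdot K_F^{n-2}
$$
is non-negative. For $K_F$ ample it vanishes exactly for ball quotients, and these are rigid by the theorem of Calabi and Vesentini \cite{CV60}. Our main result makes this rigidity quantitative. The volume of the fibre disappears from the bound.

\begin{theorem}\label{main1}
Let $f:X\to Y$ be a semistable family of $n$-folds, $n\geq 2$, whose general fibre $F$ has ample canonical bundle. Then
\begin{equation}\label{EQmain}
v(\omega_{X/Y})\leq C_n\cdot\delta(F)\cdot\deg\Omega^1_Y(\log S),
\qquad C_n=\frac{n\cdot 5^{n+1}}{8}.
\end{equation}
\end{theorem}

For surfaces we need no ampleness, and the constant is much smaller.

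\begin{theorem}\label{main2}
Let $f:X\to Y$ be a semistable family whose general fibre $F$ is a minimal surface of general type. Then
\begin{equation}\label{EQsurf}
v(\omega_{X/Y})\leq 24\cdot\big(3c_2(F)-c_1^2(F)\big)\cdot\deg\Omega^1_Y(\log S).
\end{equation}
If $c_1^2(F)>\frac83c_2(F)$, then $24$ can be replaced by $20$.
\end{theorem}

Example \ref{example} gives families with $3c_2(F)-c_1^2(F)=12$ and $c_1^2(F)\to\infty$, for which (\ref{EQsurf}) becomes an equality when $24$ is replaced by $39/10$. For these families (\ref{EQsurf}) has the right order of magnitude, whereas (\ref{LTZ}) is off by an unbounded factor.

Theorem \ref{main2} has two applications. For a smooth family with $b\geq1$ we obtain $c_1^3(X)\leq 16c_3(X)$ (Corollary \ref{cor16}). This replaces the constant $18$ of \cite{LTZ} by the ratio $c_1^3/c_3$ of a $3$-dimensional ball quotient. For a non-isotrivial family over $\BP^1$, the number of singular fibres must tend to infinity as $c_1^2(F)/c_2(F)$ tends to $3$ (Corollary \ref{corP1}). We do not claim that any of these constants is optimal.

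Vojta's inequality is strict by Tan \cite{Ta95} and Liu \cite{Li96}. The inequality (\ref{LTZ}) comes from the Arakelov inequality of Viehweg and Zuo \cite{VZ01,VZ06}. Later work on the latter treats strictness \cite{LYZ22,HLZ26}, higher dimensional bases \cite{KT24,Ar26}, and pairs \cite{Sh26}. As far as we know, for $n\geq2$ all earlier bounds for $v(\omega_{X/Y})$ grow with $v(\omega_F)$. The closest result in spirit is an infinitesimal one of Reider \cite{Re05}, who proved $h^1(T_F)\leq 9(3c_2-c_1^2)$ for surfaces with ample canonical bundle and $c_1^2\geq\frac83c_2$. The threshold $8/3$, and the idea of exploiting the instability of an extension of $\Omega^1_F$ defined by deformation classes, are due to him.

Both theorems follow from a refinement of (\ref{LTZ}), which holds without any assumption on the Chern numbers. As in the theory of fibred surfaces \cite{CP95,GA16}, we say that $\xi\in H^1(F,T_F)$ is \emph{supported on} an effective divisor $D$ if its image in $H^1(F,T_F(D))$ is zero.

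\begin{theorem}\label{main3}
Let $f:X\to Y$ be a semistable family of $n$-folds of general type, $n\geq 1$, and let $F$ be a very general fibre. Assume that the Kodaira--Spencer class of $f$ at $F$ is supported on $D$. Then for every integer $a\geq2$
\begin{equation}\label{EQsupp}
v(\omega_{X/Y})\leq \frac{n(n+1)}{2(a-1)}\cdot\deg\Omega^1_Y(\log S)\cdot
\int_0^a\big(v(K_F)-v(K_F-xD)\big)\,dx.
\end{equation}
\end{theorem}

Every class is supported on a sufficiently ample divisor, so (\ref{LTZ}) is the limit of (\ref{EQsupp}) for $a\to\infty$. For $n=1$ and $a=2$ one gets
$K_{X/Y}^2\leq 2\deg D\cdot(2b-2+s)$, a bound in which the genus of the fibre does not occur.

Here is the idea of the proofs. Viehweg and Zuo bound the degree of $f_*\omega^\nu_{X/Y}$ by viewing its determinant as a pluricanonical form on the $r$-fold fibre product, where $r=\rk f_*\omega^\nu_{X/Y}$. They take a $\nu$-th root and apply the Higgs field up to $nr$ times. We show that this iteration stops much earlier when $D$ is small. A determinant vanishes to high order where many of its $r$ arguments lie on $D$, and an argument of Brian\c{c}on--Skoda type turns this into the vanishing of the iterated Kodaira--Spencer class. This is done in Section 2. In Section 3 we show that, near the Miyaoka--Yau bound, every first order deformation is supported on a divisor of degree at most $\delta(F)$. Section 4 combines the two results.

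\section{Arakelov Inequality with Supports}

From now on we abbreviate $\chi=\deg\Omega^1_Y(\log S)$. The Kodaira--Spencer class of $f$ at a smooth fibre $F$ is the class $\xi\in H^1(F,T_F)$, defined up to a scalar, of the extension
$$
0\to\sO_F\to\Omega^1_X|_F\to\Omega^1_F\to0.
$$
For an effective divisor $D$ on $F$ put
$$
\beta_\nu(k)=h^0(F,\nu K_F)-h^0(F,\nu K_F-kD).
$$

We use the following fact from Hodge theory \cite{St76,Si90}. Let $h:W\to Y'$ be a semistable family of $N$-folds over a curve, smooth outside a finite set $T$. Then the sheaves
$$
E^{p,q}=R^qh_*\Omega^p_{W/Y'}(\log h^*T),\qquad p+q=N,
$$
are locally free. The connecting morphisms of the exterior powers of the logarithmic cotangent sequence define a Higgs field
$\theta:E^{p,q}\to E^{p-1,q+1}\otimes\Omega^1_{Y'}(\log T)$,
and \emph{every $\theta$-invariant subsheaf of $\bigoplus E^{p,q}$ has degree at most zero}.

\begin{proposition}\label{arakelov}
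For each $\nu\geq1$ there is a finite set $S_\nu\subset Y$, containing $S$, with the following property. Let $F=f^{-1}(y)$ with $y\notin S_\nu$, and assume that the Kodaira--Spencer class $\xi$ at $F$ is supported on $D$. Then for every integer $a\geq 2$
\begin{equation}\label{EQarak}
\deg f_*\omega^\nu_{X/Y}\leq\frac{n\cdot\chi}{2(a-1)}\sum_{k=1}^{a\nu}\beta_\nu(k).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $r=\rk f_*\omega_{X/Y}^\nu>0$. Put $\sL=\det f_*\omega_{X/Y}^\nu$ and $N=nr$. Up to (\ref{EQlength}) below we follow the construction of Viehweg and Zuo \cite{VZ01,VZ06}.

Let $X^r$ be the $r$-fold fibre product of $X$ over $Y$, with projections $p_j$. If $s_1,\dots,s_r$ is a local basis of $f_*\omega^\nu_{X/Y}$, then $\det(p_j^*s_i)$ defines a non-zero global section $\sigma$ of $\bigotimes_j p_j^*\omega^\nu_{X/Y}$ twisted by the pullback of $\sL^{-1}$. Pass to a covering of $Y$ on which $\sL$ becomes a $\nu$-th power, and take an irreducible component of the cyclic covering obtained by extracting a $\nu$-th root of $\sigma$. After desingularization, Stein factorization and semistable reduction \cite{KKMS} we have the following data:
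\begin{enumerate}
\item[i.] a finite covering $\varphi:Y'\to Y$ and a line bundle $\sH$ on $Y'$ with $\sH^\nu=\varphi^*\sL$;
\item[ii.] a semistable family $h:W\to Y'$ of $N$-folds and a generically finite surjection $W\to X^r\times_YY'$ over $Y'$, with components $\pi_j:W\to X$;
\item[iii.] a section $\tau$ of $\sA\otimes h^*\sH^{-1}$, where $\sA=\bigotimes_j\pi_j^*\omega_{X/Y}$, such that $\tau^\nu$ is the pullback of $\sigma$.
\end{enumerate}
Let $T\subset Y'$ be a finite set containing $\varphi^{-1}(S)$, the ramification points of $\varphi$ and the singular values of $h$. Put
$$
\sM=\varphi^*\Omega^1_Y(\log S),\qquad
\sQ=\bigoplus_{j=1}^r\pi_j^*\Omega^1_{X/Y}(\log f^*S).
$$
Since $f$ is semistable, $\det\sQ=\sA$. Pull back the logarithmic cotangent sequence of $f$ by each $\pi_j$, take the direct sum, and push out along the sum map $h^*\sM^{\oplus r}\to h^*\sM$. This gives the first row of a commutative diagram with exact rows, whose vertical maps are pullback of forms:
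$$
\begin{array}{ccccccccc}
0&\to&h^*\sM&\to&\sG&\to&\sQ&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&h^*\Omega^1_{Y'}(\log T)&\to&\Omega^1_W(\log h^*T)&\to&\Omega^1_{W/Y'}(\log h^*T)&\to&0.
\end{array}
$$
The first row induces exact sequences
\begin{equation}\label{EQwedge}
0\to h^*\sM\otimes\Lambda^{p-1}\sQ\to\Lambda^p\sG\to\Lambda^p\sQ\to0.
\end{equation}
Tensor them with $\sA^{-1}\otimes h^*\sH$. Multiplication by $\tau$, followed by the vertical maps, sends them to the corresponding sequences of the second row. Starting from
$\sH=h_*(\Lambda^N\sQ\otimes\sA^{-1}\otimes h^*\sH)$
and iterating the connecting morphisms, we obtain maps
$$
u_q:\sH\otimes\sM^{-q}\longrightarrow E^{N-q,q}
\qquad\text{with}\qquad\theta\circ u_q=u_{q+1}\otimes d\varphi,
$$
where $d\varphi:\sM\to\Omega^1_{Y'}(\log T)$ is the natural inclusion. By ii) and iii), $u_0\neq0$. Also, $u_q=0$ implies $u_{q+1}=0$. Let $L$ be the largest integer with $u_L\neq0$. The images of $u_0,\dots,u_L$ form a $\theta$-invariant subsheaf, so
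$\sum_{q=0}^L(\deg\sH-q\deg\sM)\leq0$. Equivalently,
\begin{equation}\label{EQlength}
\deg f_*\omega^\nu_{X/Y}\leq\frac{\nu\cdot L}{2}\cdot\chi.
\end{equation}

It remains to bound $L$. Let $S_\nu$ consist of the images of $T$ and of the zeros of $u_L$, together with the points at which $f_*\omega^\nu_{X/Y}$ does not commute with base change. Fix $y\notin S_\nu$, a fibre $W_0$ of $h$ lying over $y$, and $D$ and $a$ as in the statement. The map $W_0\to F^r$ is surjective and generically finite. We keep the notation $\pi_j$, $\sQ$, $\sA$, $\tau$ for the restrictions to $W_0$, and we trivialize the fibres of $\sH$ and $\sM$.

On $W_0$ we have $\sQ^\vee=\bigoplus_j\pi_j^*T_F$, and the class of the extension $\sG$ is $\xi_1+\dots+\xi_r$, where $\xi_j=\pi_j^*\xi$. Under the identification $\Lambda^{N-q}\sQ\otimes\sA^{-1}=\Lambda^q\sQ^\vee$, the connecting morphisms of (\ref{EQwedge}) are, up to sign, multiplication by this class in the commutative algebra $\bigoplus_qH^q(W_0,\Lambda^q\sQ^\vee)$. Hence the value of $u_q$ is, up to sign, the image of $(\xi_1+\dots+\xi_r)^q$ under
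\begin{equation}\label{EQrho}
\rho_q:H^q(W_0,\Lambda^q\sQ^\vee)\xrightarrow{\ \tau\ }H^q(W_0,\Lambda^{N-q}\sQ)\longrightarrow H^q(W_0,\Omega^{N-q}_{W_0}).
\end{equation}
If $D=0$, then $\xi=0$ and $L=0$, and we are done. So assume $D\neq0$. Let $\ell$ be the smallest positive integer with
\begin{equation}\label{EQell}
(a-1)\nu\ell\geq\sum_{k=1}^{a\nu}\beta_\nu(k).
\end{equation}
For $J\subset\{1,\dots,r\}$ let $\sI_J\subset\sO_{F^r}$ be the sum of the ideal sheaves of the divisors $p_j^*D$ with $j\in J$.

\begin{claim}\label{claimdet}
If $\#J=\ell$, then $\sigma|_{F^r}$ lies in $\sI_J^{\nu\ell}\cdot\omega_{F^r}^\nu$.
\end{claim}

\begin{proof}
Choose a basis $s_1,\dots,s_r$ of $H^0(F,\nu K_F)$ adapted to the filtration by the subspaces $H^0(F,\nu K_F-kD)$. So there are integers $0\leq e_1\leq\dots\leq e_r$ such that $s_i\in H^0(F,\nu K_F-e_iD)$ and $\#\{i:e_i<k\}=\beta_\nu(k)$. By (\ref{EQell}),
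$$
e_1+\dots+e_\ell\geq\sum_{k=1}^{a\nu}\#\{i\leq\ell:e_i\geq k\}
\geq\sum_{k=1}^{a\nu}\big(\ell-\beta_\nu(k)\big)\geq\nu\ell.
$$
Up to a constant, $\sigma|_{F^r}=\det(p_j^*s_i)$. In each term of this determinant, the factors with $j\in J$ involve $\ell$ distinct elements of the basis. So the term lies in $\sI_J^{e_1+\dots+e_\ell}\cdot\omega_{F^r}^\nu$.
\end{proof}

The next step rests on the exactness of the Skoda complex on a blow-up \cite[Section 9.6.C]{Laz04}. See \cite{MMRS25} for a general form of the factorization that we use.

\begin{claim}\label{claimskoda}
Let $\zeta=\xi_1^{k_1}\cdots\xi_r^{k_r}$ be a monomial of degree $q$ in which at least $\ell$ exponents are positive. Then $\rho_q(\zeta)=0$.
\end{claim}

\begin{proof}
Choose $J$ with $\#J=\ell$ and $k_j>0$ for all $j\in J$. Pullback by a birational morphism of projective manifolds is injective on $H^q(\Omega^p)$ and compatible with (\ref{EQrho}). So we may blow up $W_0$ and assume that $\sI_J\cdot\sO_{W_0}=\sO_{W_0}(-B)$ for an effective divisor $B$. By Claim \ref{claimdet}, ${\rm div}(\tau^\nu)\geq\nu\ell B$. Thus
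\begin{equation}\label{EQtau}
{\rm div}(\tau)\geq\ell B.
\end{equation}

Let $\sK_j^\bullet$ be the complex $\sO_{W_0}\to\sO_{W_0}(\pi_j^*D)$, placed in degrees $0$ and $1$, and let $\sK^\bullet=\bigotimes_{j\in J}\sK_j^\bullet$. Since $\xi$ is supported on $D$, the class $\xi_j$ lifts to $\BH^1(W_0,\pi_j^*T_F\otimes\sK_j^\bullet)$. Use this lift for one factor $\xi_j$ of $\zeta$, for each $j\in J$. Taking cup products shows that $\zeta$ lies in the image of the map
\begin{equation}\label{EQlift}
\BH^q(W_0,\Lambda^q\sQ^\vee\otimes\sK^\bullet)\longrightarrow H^q(W_0,\Lambda^q\sQ^\vee)
\end{equation}
induced by the projection $\sK^\bullet\to\sK^0=\sO_{W_0}$.

Now $\sK^\bullet=(\Lambda^\bullet\sV,\ w\wedge\,)$ is the Koszul complex of the tautological section $w$ of $\sV=\bigoplus_{j\in J}\sO_{W_0}(\pi_j^*D)$. Write $w=z\cdot w'$, where $z$ is the canonical section of $\sO_{W_0}(B)$ and $w'$ is a nowhere vanishing section of $\sV(-B)$. The complex $\sC^\bullet$ with terms
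$$
\sC^p=\Lambda^p\sV\otimes\sO_{W_0}((\ell-p)B),\qquad 0\leq p\leq\ell,
$$
and differential $w'\wedge\,$ is exact. Multiplication by $z^{\ell-p}$ in degree $p$ is a morphism of complexes $\sK^\bullet\to\sC^\bullet$. Hence the composite
$$
\sK^\bullet\longrightarrow\sO_{W_0}\xrightarrow{\ z^\ell\ }\sO_{W_0}(\ell B)=\sC^0
$$
factors through an exact complex, and $z^\ell$ annihilates the image of (\ref{EQlift}). By (\ref{EQtau}), so does $\tau$.
\end{proof}

We have $\xi_j^{n+1}=0$, because $T_F$ has rank $n$. If $q>n(\ell-1)$, every non-zero monomial in the expansion of $(\xi_1+\dots+\xi_r)^q$ therefore has at least $\ell$ positive exponents, and Claim \ref{claimskoda} applies. Since $u_L$ has no zero over $y$, we conclude that
$$
L\leq n(\ell-1)\leq\frac{n}{(a-1)\nu}\sum_{k=1}^{a\nu}\beta_\nu(k).
$$
Together with (\ref{EQlength}) this gives (\ref{EQarak}).
\end{proof}

\section{Supports of Kodaira--Spencer Classes}

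In this section $F$ is a projective manifold of dimension $n\geq2$ whose canonical divisor $K$ is nef and big. We put $V=K^n$ and measure slopes by $\mu(\sG)=c_1(\sG)\cdot K^{n-1}/\rk\,\sG$. The bundle $\Omega^1_F$ is semistable \cite{En88}, of slope $V/n$.

A semistable torsion free Higgs sheaf $\sG$ of rank $m$ satisfies
\begin{equation}\label{EQBG}
2\,\ch_2(\sG)\cdot K^{n-2}\leq\frac{c_1(\sG)^2\cdot K^{n-2}}{m}\leq\frac{m\cdot\mu(\sG)^2}{V}.
\end{equation}
The second inequality is the Hodge index theorem. The first is Bogomolov's inequality for Higgs sheaves, proved for ample polarizations in \cite{Si88,La15}. It extends to our $K$ in the usual way. Indeed, let $\sG$ be stable and let $A$ be ample. The slopes of the subsheaves $\sG'\subset\sG$ lie in a discrete set, and the numbers $c_1(\sG')\cdot K^{n-1-i}A^i$ are bounded above. So $\sG$ stays stable for $K+\epsilon A$ with $\epsilon>0$ small, and we let $\epsilon\to0$. The semistable case follows from a Jordan--H\"older filtration and the Hodge index theorem.

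\begin{proposition}\label{support}
Assume that $\delta(F)<V/n^2$. Then every $\xi\in H^1(F,T_F)$ is supported on an effective divisor $D$ with the following properties.
\begin{enumerate}
\item[i.] $K^{n-1}\cdot D\leq\delta(F)$.
\item[ii.] For each prime component $\Gamma$ of $D$ there is a non-zero homomorphism $\Omega^1_F|_\Gamma\to\sO_F(D)|_\Gamma$.
\item[iii.] If $n=2$, then $K\cdot D-2D^2\leq3c_2(F)-c_1^2(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let
$$
0\to\sO_F\to\sU\xrightarrow{\ p\ }\Omega^1_F\to0
$$
be the extension with class $\xi$. Give $\sE=\sU\oplus\sO_F$ the Higgs field which maps the first summand to $\sO_F\otimes\Omega^1_F$ by $p$, and which is zero on the second summand. Let $\mu_1>\dots>\mu_t$ be the slopes, and $m_1,\dots,m_t$ the ranks, of the Harder--Narasimhan quotients of this Higgs bundle. As a sheaf, $\sE$ is a successive extension of semistable sheaves of non-negative slope, so $\mu_t\geq0$. Also $\sum m_i\mu_i=V$. Applying (\ref{EQBG}) to each quotient, we find
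\begin{equation}\label{EQmu}
\frac{V-\delta(F)}{n+1}=2\,\ch_2(\sE)\cdot K^{n-2}\leq\frac1V\sum_im_i\mu_i^2\leq\mu_1.
\end{equation}
By our assumption,
\begin{equation}\label{EQmu2}
\mu_1>\frac{(n-1)V}{n^2}\geq\frac{V}{n+2}.
\end{equation}

Let $\sE_1$ be the maximal destabilizing Higgs subsheaf. Rescaling one summand of $\sE$ multiplies the Higgs field by a constant, so it preserves $\sE_1$. Hence $\sE_1=\sS\oplus\sS_0$, with $\sS\subset\sU$ and $\sS_0\subset\sO_F$ saturated. Let $k$ be the rank of $p(\sS)$. The semistability of $\Omega^1_F$ gives $c_1(\sE_1)\cdot K^{n-1}\leq kV/n$. In particular $k>0$, and this forces $\sS_0=\sO_F$.

If $\sS\cap\ker p\neq0$, then $\sE_1$ has rank $k+2$, and $\mu_1\leq V/(n+2)$. If $\sS\cap\ker p=0$ and $k<n$, then $\sE_1$ has rank $k+1$, and $\mu_1\leq(n-1)V/n^2$. Both cases contradict (\ref{EQmu2}). So $\sS$ has rank $n$ and meets $\ker p=\sO_F$ trivially.

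The sheaf $\sU/\sS$ is therefore torsion free of rank one and contains $\sO_F$. Its double dual is $\sO_F(D)$ for an effective divisor $D$. The resulting map $\psi:\sU\to\sO_F(D)$ extends the inclusion $\sO_F\subset\sO_F(D)$, which means that $\xi$ is supported on $D$.

We have $\mu_1=(V-K^{n-1}\cdot D)/(n+1)$, so (\ref{EQmu}) gives i). The map $\psi$ is surjective in codimension one, and $\psi|_\Gamma$ vanishes on $\sO_\Gamma\subset\sU|_\Gamma$. This gives ii). Finally let $n=2$. The first inequality in (\ref{EQBG}), applied to $\sE_1$ and to $\sU/\sS$, yields
$$
c_1^2(F)-2c_2(F)\leq\tfrac13(K-D)^2+D^2,
$$
which is iii).
\end{proof}

The degree of an arbitrary divisor does not bound the integral in (\ref{EQsupp}). Property ii) supplies what is missing.

\begin{lemma}\label{volumeloss}
Assume that $K$ is ample and that $D$ has property {\rm ii)} of Proposition \ref{support}. Then for $x\geq0$
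$$
V-v(K-xD)\leq\frac{(1+2x)^n-1}{2}\cdot K^{n-1}\cdot D.
$$
\end{lemma}

\begin{proof}
Write $D=\sum m_\Gamma\Gamma$. We first show that $(D+2K)|_\Gamma$ is pseudoeffective for each component $\Gamma$. Consider the composite
$$
\sO_F(-\Gamma)|_\Gamma\longrightarrow\Omega^1_F|_\Gamma\longrightarrow\sO_F(D)|_\Gamma.
$$
If it is non-zero, then $(D+\Gamma)|_\Gamma$ has a non-zero section. So does $(D-m_\Gamma\Gamma)|_\Gamma$, and hence so does the restriction of
$$
(m_\Gamma+1)D=m_\Gamma(D+\Gamma)+(D-m_\Gamma\Gamma).
$$

If the composite is zero, we obtain a non-zero derivation $\partial:\sO_\Gamma\to\sO_F(D)|_\Gamma$. Take a germ of an integral curve through a smooth point of $\Gamma$ at which $\partial\neq0$, and let $Z$ be its Zariski closure. For large $t$ choose sections $s_1,\dots,s_R$ of $tK$ which restrict to a basis of $H^0(Z,tK|_Z)$. Since $\dim Z\geq1$ and $K$ is ample, $\liminf_{t\to\infty}R/t\geq1$. The local Wronskians $\det(\partial^{\,j-1}s_i)_{1\leq i,j\leq R}$ glue to a section of
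$$
\sO_F\Big(RtK+\binom R2D\Big)\Big|_\Gamma.
$$
This section is non-zero, because the $s_i$ are linearly independent on the germ. So $(D+\frac{2t}{R-1}K)|_\Gamma$ is $\Q$-linearly equivalent to an effective divisor, and we let $t\to\infty$.

It follows that for $x\geq0$
$$
v\big((K-xD)|_\Gamma\big)\leq v\big((1+2x)K|_\Gamma\big)=(1+2x)^{n-1}K^{n-1}\cdot\Gamma.
$$
By \cite[Theorem A and Corollary C]{BFJ09}, the volume is continuously differentiable on the big cone, and its derivative in the direction of $\Gamma$ is $n$ times the restricted volume along $\Gamma$. The restricted volume is at most the volume of the restriction. Hence, as long as $K-xD$ is big,
$$
-\frac{d}{dx}v(K-xD)\leq n(1+2x)^{n-1}K^{n-1}\cdot D.
$$
Beyond that range the volume is zero. The lemma follows by integration.
\end{proof}

\section{Canonical Class Inequality}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $F=f^{-1}(y)$ with $y\notin\bigcup_\nu S_\nu$, and put
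$$
M(x)=v(K_F)-v(K_F-xD).
$$
Fix an integer $t>0$, and let $\nu$ tend to infinity through multiples of $t$. Since $\beta_\nu(k)$ is non-decreasing in $k$,
$$
\sum_{k=1}^{a\nu}\beta_\nu(k)\leq\frac\nu t\sum_{i=1}^{at}\beta_\nu\Big(\frac{i\nu}{t}\Big)
=\frac{\nu^{n+1}}{n!}\Big(\frac1t\sum_{i=1}^{at}M\Big(\frac it\Big)+o(1)\Big).
$$
The bundle $f_*\omega^\nu_{X/Y}$ is nef \cite{Ka82}, so its twist by an effective divisor of degree $2b$ has no $H^1$. By Riemann--Roch,
$$
h^0(X,\omega^\nu_{X/Y})\leq\deg f_*\omega^\nu_{X/Y}+(b+1)\,\rk f_*\omega^\nu_{X/Y}.
$$
The last term is $O(\nu^n)$. Proposition \ref{arakelov} now gives
$$
v(\omega_{X/Y})\leq\frac{n(n+1)}{2(a-1)}\cdot\chi\cdot\frac1t\sum_{i=1}^{at}M\Big(\frac it\Big).
$$
As $M$ is continuous, letting $t\to\infty$ yields (\ref{EQsupp}).
\end{proof}

In the next two proofs $F$ is a very general fibre, $K=K_F$ and $V=K^n$.

\begin{proof}[Proof of Theorem \ref{main1}]
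If $\delta(F)\geq V/n^2$, then (\ref{EQmain}) follows from (\ref{LTZ}), because $n^3(n+1)/2\leq C_n$.

Otherwise the Kodaira--Spencer class is supported on a divisor $D$ as in Proposition \ref{support}. By Lemma \ref{volumeloss},
$$
\int_0^2\big(V-v(K-xD)\big)\,dx\leq\frac{5^{n+1}}{4(n+1)}\,K^{n-1}\cdot D
\leq\frac{5^{n+1}}{4(n+1)}\,\delta(F).
$$
Now apply Theorem \ref{main3} with $a=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $V\leq\frac83c_2(F)$, then $3V\leq24(3c_2(F)-V)$, and (\ref{EQsurf}) follows from (\ref{LTZ}).

Assume $V>\frac83c_2(F)$, that is, $\delta(F)<V/4$. Let $D$ be the divisor given by Proposition \ref{support} for the Kodaira--Spencer class. Then $K\cdot D<V/4$, and the Hodge index theorem gives
\begin{equation}\label{EQhodge}
D^2\leq\frac{(K\cdot D)^2}{V}\leq\frac{K\cdot D}{4}.
\end{equation}
For $0\leq x\leq2$ we have $K\cdot(K-xD)>0$, so $v(K-xD)\geq(K-xD)^2$ by Riemann--Roch. Theorem \ref{main3} with $a=2$ yields
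$$
v(\omega_{X/Y})\leq3\chi\int_0^2\big(2xK\cdot D-x^2D^2\big)\,dx=\big(12K\cdot D-8D^2\big)\cdot\chi.
$$
By (\ref{EQhodge}) and Proposition \ref{support} iii),
$$
12K\cdot D-8D^2\leq20\big(K\cdot D-2D^2\big)\leq20\big(3c_2(F)-c_1^2(F)\big).\qedhere
$$
\end{proof}

We turn to the applications.

\begin{corollary}\label{cor16}
Let $f:X\to Y$ be a smooth family of minimal surfaces of general type over a curve of genus $b\geq1$. Then
$$
c_1^3(X)\leq16c_3(X).
$$
\end{corollary}

\begin{proof}
For large $\nu$ the line bundle $\omega_{X/Y}^\nu$ is a quotient of the pullback of the nef bundle $f_*\omega^\nu_{X/Y}$. So $\omega_{X/Y}$ is nef, and $v(\omega_{X/Y})=K_{X/Y}^3$. With $\chi=2b-2$ we have
$$
c_1^3(X)=K_{X/Y}^3+3c_1^2(F)\chi,\qquad c_3(X)=c_2(F)\chi.
$$
If $c_1^2(F)\leq\frac83c_2(F)$, then (\ref{LTZ}) gives $c_1^3(X)\leq6c_1^2(F)\chi\leq16c_2(F)\chi$. Otherwise (\ref{EQsurf}) gives
$$
c_1^3(X)\leq\big(72c_2(F)-21c_1^2(F)\big)\chi\leq16c_2(F)\chi.\qedhere
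$$
\end{proof}

\begin{corollary}\label{corP1}
Let $f:X\to\BP^1$ be a semistable family which is not birationally isotrivial, and whose general fibre $F$ is a minimal surface of general type. Then
$$
c_1^2(F)\leq16\,(s-2)\big(3c_2(F)-c_1^2(F)\big).
$$
\end{corollary}

\begin{proof}
Here $s\geq3$ and $f_*\omega^2_{X/Y}$ is ample (see \cite{VZ01}). If $c_1^2(F)\leq4$, then $c_2(F)\geq8$ by Noether's formula, and the inequality is clear.

If $c_1^2(F)\geq5$, then $|2K_F|$ has no base points \cite{Re88}. Since $f_*\omega_{X/Y}^2\otimes\sO_{\BP^1}(-1)$ is globally generated, the base locus of $|2K_{X/Y}-F|$ lies in finitely many fibres. On a resolution of this base locus, the moving part $P$ is nef and restricts to $2K_F$. Hence
$$
8\,v(\omega_{X/Y})\geq(P+F)^3\geq3P^2\cdot F=12c_1^2(F).
$$
Now apply (\ref{EQsurf}).
\end{proof}

\begin{example}\label{example}
There is a ball quotient surface $Z$ with $c_1^2=45$ and $c_2=15$ which has a semistable fibration $Z\to C$ of genus $4$ over a curve of genus $2$, with three singular fibres having one node each \cite{CD16}. Let $C_d\to C$ be a cyclic \'etale covering of degree $d\geq2$, let $\iota$ generate its Galois group, and put $Z_d=C_d\times_CZ$.

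We apply Kodaira's construction. Let $\psi:Y_0\to C_d$ be the \'etale covering with group $H_1(C_d,\mathbb Z/2)$, and let $e$ be the degree of $Y_0$ over $C$. The graphs of $\psi$ and $\iota\psi$ are disjoint, each has self-intersection $-2e$, and their sum is divisible by $2$ in the Picard group of $Y_0\times C_d$. Let $B\subset Y_0\times Z_d$ be the preimage of this sum, and let $X_0$ be a double covering of $Y_0\times Z_d$ branched along $B$.

A smooth fibre $F$ of $X_0\to Y_0$ is a double covering of $Z_d$ branched along two fibres of genus $4$. It has ample canonical bundle, and
$$
c_1^2(F)=90d+24,\qquad c_2(F)=30d+12,\qquad3c_2(F)-c_1^2(F)=12.
$$
There are $3e$ singular fibres, each with two ordinary double points. The bundle $\omega_{X_0/Y_0}$ is relatively ample, hence nef by \cite{Ka82}. Since $K_Z^2\cdot B=90e$, $K_Z\cdot B^2=-24e$ and $B^3=0$,
$$
K_{X_0/Y_0}^3=2\big(K_Z+\tfrac12B\big)^3=234e.
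$$
The number $e$ is even. Take a double covering $Y\to Y_0$ branched at the $3e$ singular values, and blow up the double points of $X_0\times_{Y_0}Y$. This gives a semistable family $X\to Y$ with $v(\omega_{X/Y})=468e$ and $\deg\Omega^1_Y(\log S)=10e$. So for every $d$
$$
v(\omega_{X/Y})=\frac{39}{10}\cdot\big(3c_2(F)-c_1^2(F)\big)\cdot\deg\Omega^1_Y(\log S),
$$
while $c_1^2(F)\to\infty$ and $c_1^2(F)/c_2(F)\to3$ as $d\to\infty$.
\end{example}

\end{document}
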